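\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Property A and its BPB version for generic norms]{Lindenstrauss property A and its \\ Bishop-Phelps-Bollob\'as version for generic norms}
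\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B03, 46B04}
\keywords{Norm-attaining operators, Bishop-Phelps-Bollob\'as theorem, renorming, Baire category.}

\begin{abstract}
We prove that the Bishop-Phelps-Bollob\'as theorem for operators holds for a typical norm on a large class of domain spaces. If a separable Banach space $X$ has an infinite-dimensional complemented subspace of nontrivial type then, for a residual set of equivalent norms on $X$, the pair $(X,Y)$ has the Bishop-Phelps-Bollob\'as property for every Banach space $Y$. Such an $X$ may fail the Radon-Nikod\'ym property, and so need not admit any uniformly convex norm. Lindenstrauss property A holds for a residual set of norms on every separable, or weakly compactly generated, Banach space. For range spaces, we show that every norm on every infinite-dimensional Banach space is a limit of norms with property $\beta$. The main tool is a construction of unit balls by successive splitting of boundary points, whose growth is controlled by an inequality for Markov chains.
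\end{abstract}

\maketitle

\section{Introduction}

Whether norm-attaining operators are dense depends on the norms of the spaces involved. Since the work of J.~Lindenstrauss \cite{Lin}, two questions have guided the study of this dependence: which spaces behave well under \emph{every} equivalent norm, and which behave well under \emph{some} equivalent norm? In this paper we ask what happens for \emph{almost every} norm, in the sense of Baire category. We treat both the denseness of norm-attaining operators and its quantitative form, the Bishop-Phelps-Bollob\'as property.

We first recall the background. Banach spaces are over $\K=\R$ or $\C$, and $\T$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $L(X,Y)$ for the space of bounded linear operators from $X$ to $Y$. The space $X$ has \emph{property A} if the norm-attaining operators are dense in $L(X,Y)$ for every $Y$. The space $Y$ has \emph{property B} if they are dense in $L(X,Y)$ for every $X$. The Bishop-Phelps theorem \cite{BP} says that $\K$ has property B. Its refinement by B.~Bollob\'as \cite{Bol} led to the following notions.

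\begin{definition}[\cite{AAGM,ACKLM}]
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) if for each $\eps\in(0,1)$ there is $\eta>0$ with the following property. Whenever $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$, there are $S\in S_{L(X,Y)}$ and $x\in S_X$ such that
$$
\|Sx\|=1,\qquad \|x-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$
The space $X$ is a \emph{universal BPB domain space} if $(X,Y)$ has the BPBp for all $Y$. The space $Y$ is a \emph{universal BPB range space} if $(X,Y)$ has the BPBp for all $X$.
\end{definition}

By theorems of J.~Bourgain \cite{Bou} and R.~Huff \cite{Huff}, a space has property A in every equivalent norm exactly when it has the Radon-Nikod\'ym property. At the other extreme, W.~Schachermayer \cite{Sch} gave every weakly compactly generated space an equivalent norm with property $\alpha$, which implies property A. This was extended by B.~Godun and S.~Troyanski \cite{GT}. On the range side, J.~Partington \cite{Par} gave every Banach space an equivalent norm with property $\beta$, which implies property B. These general constructions change the norm by a definite amount. Almost isometric versions are known for particular classes of spaces and particular norms, see \cite{Sch,FS,GJM}.

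Much less is known about universal BPB domain spaces. Uniformly convex spaces belong to this class \cite{KL}. R.~Aron, Y.~S.~Choi, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n \cite{ACKLM} proved that no space of dimension greater than one belongs to it in every equivalent norm. Building on \cite{KL}, they also showed that its members have several rotundity properties, and asked whether they must be uniformly convex. A positive answer would confine the Bishop-Phelps-Bollob\'as theorem for arbitrary ranges to superreflexive domains.

\begin{notation}
We denote by $\mathcal N(X)$ the set of equivalent norms on $X$. The distance between $N_1,N_2\in\mathcal N(X)$ is $\log m$, where $m$ is the least number with $m^{-1}N_1\leq N_2\leq mN_1$. This metric is complete, and it induces the topology of uniform convergence on bounded sets. A property holds for \emph{almost every norm} if it holds on a residual subset of $\mathcal N(X)$.
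\end{notation}

Our main result (Theorem~\ref{th:BPB} and Corollary~\ref{cor:type}) is the following.

\medskip
\noindent\emph{If a separable Banach space has an infinite-dimensional complemented subspace of nontrivial type, then almost every norm makes it a universal BPB domain space.}
\medskip

For superreflexive spaces this follows from \cite{KL}, because almost every norm on such a space is uniformly convex \cite{FZZ}. The theorem also applies to the compact and the trace class operators on $\ell_2$, to the Hardy space $H^1$, and to $L_p([0,1],Z)$ for $1<p<\infty$ and any separable $Z\neq\{0\}$. So the question above has a negative answer, and on many spaces with no uniformly convex norm the counterexamples form a residual set.

For property A no hypothesis of this kind is needed (Theorem~\ref{th:A}).

\medskip
\noindent\emph{On every separable, or weakly compactly generated, Banach space, almost every norm has property A.}
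\medskip

Thus the bad norms which Bourgain's theorem provides, in the absence of the Radon-Nikod\'ym property, form a meagre set. The proof shows that norms with property $\alpha$ are dense. Likewise, norms with property $\beta$, and hence universal BPB range norms, are dense on every infinite-dimensional Banach space (Theorem~\ref{th:beta}). We are not aware of these denseness statements in the literature.

We do not obtain an isomorphic characterization of universal BPB domain spaces. Our main result does not cover spaces with the Dunford-Pettis property, such as $c_0$, $\ell_1$, $C[0,1]$ and $L_1[0,1]$. For those we prove only the statement about property A.

Section~\ref{sec:tools} reduces both category theorems to geometric conditions at a single scale, and contains the inequality for Markov chains. Section~\ref{sec:domain} constructs norms satisfying these conditions. Section~\ref{sec:range} deals with range spaces.

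\section{The tools: Baire category, exposed points and Markov chains}\label{sec:tools}

For a nonzero $T\in L(X,Y)$, a vector $z\in X$ and $\eta,\eps>0$, write
\begin{align*}
M(T,\eta)&=\{x\in B_X:\ \|Tx\|>(1-\eta)\|T\|\},\\
U(z,\eps)&=\{x\in X:\ \dist(x,\T z)<\eps\}.
\end{align*}

\begin{definition}
Let $\eps\in(0,1)$. The norm of $X$ has property $(\mathrm A_\eps)$ if there is $\eta\in(0,1)$ such that, for every $Y$ and every nonzero $T\in L(X,Y)$, there are $S\in L(X,Y)$ and $z\in X$ with
\begin{equation}\label{eq:local}
\|S-T\|<\eps\|T\|\qquad\text{and}\qquad M(S,\eta)\subset U(z,\eps).
\end{equation}
It has property $(\mathrm{BPB}_\eps)$ if there is $\eta\in(0,1)$ such that, for every $Y$, every nonzero $T\in L(X,Y)$ and every $z\in M(T,\eta)$, some $S$ satisfies \eqref{eq:local}.
\end{definition}

Both properties persist when $\eps$ is increased, and $\eta$ may always be decreased. Recall that $S$ is \emph{absolutely strongly exposing} if there is $z\in S_X$ such that $\dist(x_n,\T z)\to0$ whenever $x_n\in B_X$ and $\|Sx_n\|\to\|S\|$. Such an operator attains its norm at $z$. The notion comes from \cite{Bou}; see \cite{JMR} for a recent study. The following category argument is modelled on the one for rotund norms in \cite{FZZ}.

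\begin{theorem}\label{th:Baire}
Let $X$ be a nonzero Banach space.
\begin{enumerate}
\item[(a)] Suppose that for each $\eps\in(0,1)$ the norms with $(\mathrm A_\eps)$ are dense in $\mathcal N(X)$. Then, for almost every norm, the absolutely strongly exposing operators are residual in $L(X,Y)$ for every nonzero $Y$.
\item[(b)] Suppose that for each $\eps\in(0,1)$ the norms with $(\mathrm{BPB}_\eps)$ are dense in $\mathcal N(X)$. Then almost every norm makes $X$ a universal BPB domain space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ have one of the two properties with constants $\eps<1/2$ and $\eta$. Choose $m>1$ with $m^2<2$ and $(1-\eta/2)/m^2\geq1-\eta$. Let $\|\cdot\|'$ be a norm with $m^{-1}\|\cdot\|\leq\|\cdot\|'\leq m\|\cdot\|$, and use primes for the objects it defines. The two operator norms differ by a factor of at most $m$, so
$$
M'(R,\eta/2)\subset m\,M(R,\eta)\qquad\text{for every operator } R\neq0 .
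$$
Hence \eqref{eq:local} gives $\|S-T\|'<2\eps\|T\|'$ and $M'(S,\eta/2)\subset U'(mz,2\eps)$. Also, each point of $M'(T,\eta/2)$ has the form $mz$ with $z\in M(T,\eta)$. So $\|\cdot\|'$ has the same property with constants $2\eps$ and $\eta/2$.

It follows that, under either hypothesis, the norms having the property for a given $\eps$ contain a dense open set. Therefore almost every norm has it for all $\eps$. Fix such a norm.

(a). Let $O_k$ be the set of nonzero $S\in L(X,Y)$ such that $M(S,\eta)\subset U(z,1/k)$ for some $\eta>0$ and $z\in X$. This set is dense by assumption. It is open because $M(R,\eta/2)\subset M(S,\eta)$ for $R$ near $S$. If $S\in\bigcap_kO_k$, then every maximizing sequence of $S$ is Cauchy for the complete pseudometric $(x,y)\mapsto\dist(x,\T y)$. Interlacing two such sequences shows that all of them have a common limit. So $S$ is absolutely strongly exposing.

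(b). Fix $\eps\in(0,1)$ and put $\eps_k=2^{-k-4}\eps$ for $k\geq0$. Let $\eta_k$ be a constant for $(\mathrm{BPB}_{\eps_k})$, chosen so that $\eta_k\downarrow0$. Suppose that $\|T_0\|=1$ and $x_0\in M(T_0,\eta_0)$. Given $x_k\in M(T_k,\eta_k)$, choose $T_{k+1}$ with
$$
\|T_{k+1}-T_k\|<\eps_k\|T_k\|\qquad\text{and}\qquad M(T_{k+1},\eta_k)\subset U(x_k,\eps_k).
$$
Take $x_{k+1}\in M(T_{k+1},\eta_{k+1})$ and rotate it so that $\|x_{k+1}-x_k\|<\eps_k$. Since $\sum_k\eps_k=\eps/8$, we have $\|T_k\|<2$ for all $k$. Thus $T_k\to T$ and $x_k\to x\in B_X$, where $\|T-T_0\|<\eps/4$, $\|x-x_0\|<\eps$ and $\|Tx\|=\|T\|>0$. Then $x\in S_X$, and $S=T/\|T\|$ satisfies $\|Sx\|=1$ and $\|S-T_0\|<\eps$.
\end{proof}

Next we give geometric conditions which imply the two properties. For $\rho>0$ and $c\in(0,1]$, call $z\in B_X$ \emph{$(\rho,c)$-exposed} if there is $f\in B_{X^*}$ such that
$$
f(z)=1\qquad\text{and}\qquad\{x\in B_X:\ |f(x)|>1-c\}\subset U(z,\rho).
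$$
The rank-one perturbation in the next proof is due to Lindenstrauss \cite{Lin}.

\begin{proposition}\label{prop:geom}
Let $\eps\in(0,1)$ and $c\in(0,1]$.
\begin{enumerate}
\item[(a)] If $B_X$ is the closed convex hull of its $(\eps,c)$-exposed points, then the norm has $(\mathrm A_\eps)$.
\item[(b)] Let $\Sigma\subset B_X$ be a set whose closure contains $S_X$. Suppose that each $x\in\Sigma$ is a convex combination of points of $B_X$, in which weight at least $1/2$ is carried by $(\eps/3,c)$-exposed points at distance at most $\eps/2$ from $x$. Then the norm has $(\mathrm{BPB}_\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=c\eps/8$ and let $\|T\|=1$. Suppose that $z\in M(T,2\eta)$ is $(\rho,c)$-exposed by $f$, and define
$$
Sx=Tx+\frac{\eps}{2}\,f(x)\,\frac{Tz}{\|Tz\|}\qquad(x\in X).
$$
Then $\|S-T\|<\eps$ and $1-2\eta+\eps/2<\|S\|\leq2$. For $x\in M(S,\eta)$ we get
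$$
1+\frac\eps2|f(x)|\geq\|Sx\|>\|S\|-2\eta>1-4\eta+\frac\eps2 ,
$$
so $|f(x)|>1-c$. Hence $M(S,\eta)\subset U(z,\rho)$.

In case (a) there is such a point $z$ with $\rho=\eps$, and we are done. In case (b), let $x_0\in M(T,\eta)$. Since $\|x_0\|>1-\eps/8$, we can find $x\in\Sigma\cap M(T,\eta)$ with $\|x-x_0\|<\eps/6$. One of the exposed points $z$ in the given representation of $x$ belongs to $M(T,2\eta)$, for otherwise $\|Tx\|\leq1-\eta$. Then $M(S,\eta)\subset U(z,\eps/3)\subset U(x_0,\eps)$.
\end{proof}

All our exposed points will come from the following observation.

\begin{lemma}\label{lem:exposed}
Let $z\in B_X$ and $f\in X^*$ satisfy $f(z)=1$, and let $c,\tau\in(0,1)$ and $\delta\geq0$. Let $D\subset B_X$ be a nonempty convex set on which $|f|\leq1-c$, and let $W\subset\delta B_X\cap\ker f$. If $B_X$ is contained in the closure of $\conv(\T z\cup D)+W$, then $z$ is $(3\tau+\delta,c\tau)$-exposed.
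\end{lemma}

\begin{proof}
A point of $\conv(\T z\cup D)+W$ has the form $x=\zeta z+(1-\mu)d+w$, with $|\zeta|\leq\mu\leq1$, $d\in D$ and $w\in W$. Thus $|f(x)|\leq1-c(1-|\zeta|)$, and in particular $\|f\|\leq1$. If $|f(x)|>1-c\tau$, then $|\zeta|>1-\tau$ and
$$
\dist(x,\T z)\leq2(1-|\zeta|)+\delta<2\tau+\delta .
$$
Now pass to the closure.
\end{proof}

Our last tool concerns a Markov chain on $\N$ which moves downwards until it stops. For each $n$, let $\lambda_n$ and $P(n,s)$, $s<n$, be nonnegative numbers with $\lambda_n+\sum_{s<n}P(n,s)=1$. From state $n$ the chain stops with probability $\lambda_n$ and moves to $s$ with probability $P(n,s)$. Let $\one_n$ be the $n$-th unit vector of $\ell_1$, and define recursively
\begin{equation}\label{eq:chain}
\theta_n=\one_n+\sum_{s<n}P(n,s)\theta_s,\qquad
\nu_n=\lambda_n\one_n+\sum_{s<n}P(n,s)\nu_s .
\end{equation}
For the chain started at $n$, the number $\theta_n(s)$ is the probability of visiting $s$, and $\nu_n$ is the distribution of the state where it stops. Put
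$$
d_n=\lambda_n+\sum_{s<n}P(n,s)\,\|\nu_s-\nu_n\|_1^2 .
$$
This measures how much the first step reveals about the final state.

\begin{lemma}\label{lem:chain}
For $1<p\leq3/2$ and every $n\in\N$,
$$
\sum_{s\leq n}\theta_n(s)^p\,d_s\leq\frac{4}{p-1}.
$$
\end{lemma}

\begin{proof}
Put $a=p-1$. We need a standard estimate for Hellinger integrals. For probability vectors $\mu,\mu'$ let $A=\sum_r\sqrt{\mu(r)\mu'(r)}$. The Cauchy-Schwarz inequality gives $\|\mu-\mu'\|_1^2\leq4(1-A^2)$. Since $2a\leq1$, H\"older's inequality then gives
\begin{equation}\label{eq:Hellinger}
\sum_r\mu(r)^a\mu'(r)^{1-a}\leq A^{2a}\leq1-\frac a4\|\mu-\mu'\|_1^2 .
\end{equation}

Fix $n$ and write $\theta=\theta_n$, $\nu=\nu_n$. The chain visits each state at most once, so the Markov property yields
\begin{equation}\label{eq:Markov}
\theta(k)=\one_n(k)+\sum_{s>k}\theta(s)P(s,k),\qquad \nu(r)\geq\theta(s)\nu_s(r).
\end{equation}
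Define
$$
H(s)=\sum_r\nu(r)^a\nu_s(r)^{1-a},\qquad \Delta(s)=H(s)-\sum_{k<s}P(s,k)H(k).
$$
The identity in \eqref{eq:Markov} shows that $\sum_s\theta(s)\Delta(s)=H(n)=1$. On the other hand,
$$
\Delta(s)=\sum_r\nu(r)^a\Bigl[\nu_s(r)^{1-a}-\sum_{k<s}P(s,k)\nu_k(r)^{1-a}\Bigr],
$$
and each bracket is nonnegative, by \eqref{eq:chain} and the concavity of $u\mapsto u^{1-a}$. We may therefore apply the inequality in \eqref{eq:Markov}, and then \eqref{eq:Hellinger}, to get
$$
\Delta(s)\geq\theta(s)^a\Bigl[1-\sum_{k<s}P(s,k)\sum_r\nu_s(r)^a\nu_k(r)^{1-a}\Bigr]\geq\frac a4\,\theta(s)^a d_s .
$$
Multiply by $\theta(s)$ and sum over $s$.
\end{proof}

\section{Results on domain spaces}\label{sec:domain}

We first prove the result on universal BPB domain spaces, and then the one on property A. A sequence $(e_n)$ has an \emph{upper $\ell_p$-estimate} if there is a constant $L$ with $\|\sum_na_ne_n\|\leq L\|a\|_p$ for all finitely supported scalar sequences $a$.

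\begin{theorem}\label{th:BPB}
Let $X$ be a separable Banach space. Suppose that for some $p\in(1,\infty)$ there are sequences $(e_n)$ in $X$ and $(e_n^*)$ in $X^*$, both with an upper $\ell_p$-estimate, such that $e_n^*(e_n)=1$ for all $n$. Then almost every norm makes $X$ a universal BPB domain space.
\end{theorem}

Before the proof we show how widely the hypothesis holds.

\begin{corollary}\label{cor:type}
If a separable Banach space $X$ has an infinite-dimensional complemented subspace of nontrivial type, then almost every norm makes $X$ a universal BPB domain space.
\end{corollary}

\begin{proof}
Composing the functionals with a projection, we may assume that $X$ itself has nontrivial type. Then so does $X^*$ \cite[Chapter~13]{DJT}. Let $r>1$ be a type of both spaces. Neither of them contains $\ell_1$. Take a bounded biorthogonal sequence $(x_n,x_n^*)$. By Rosenthal's theorem, we may suppose that $(x_n)$ and $(x_n^*)$ are weakly Cauchy. Then
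$$
e_n=x_{2n}-x_{2n+1}\qquad\text{and}\qquad e_n^*=\tfrac12(x_{2n}^*-x_{2n+1}^*)
$$
are weakly null and bounded away from zero, and $e_n^*(e_n)=1$.

It remains to apply twice the known fact that, in a space of type $r$, such a sequence has a subsequence with an upper $\ell_p$-estimate for $1<p<r$. We recall its proof. By the Brunel-Sucheston theorem and the unconditionality of spreading models of weakly null sequences \cite{BL}, there is a subsequence $(w_n)$ in which any $2^k$ terms with indices at least $k$ are unconditional, with a constant independent of $k$. The type inequality then gives, for finite sets $F$ and scalars $|a_n|\leq1$,
$$
\Bigl\|\sum_{n\in F}a_nw_n\Bigr\|\leq C\bigl(1+\log_2|F|+|F|^{1/r}\bigr)\leq C'|F|^{1/r}.
$$
If $\|a\|_p\leq1$, at most $2^{(j+1)p}$ indices satisfy $2^{-j-1}<|a_n|\leq2^{-j}$. Hence $\|\sum_na_nw_n\|\leq C'\sum_{j\geq0}2^{-j}2^{(j+1)p/r}<\infty$.
\end{proof}

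\begin{example}
Corollary~\ref{cor:type} applies to every separable space with a complemented copy of some $\ell_p$, $1<p<\infty$. Examples are the trace class, the space $K(\ell_2)$ of compact operators, $H^1$, James' quasi-reflexive space, and $\ell_p(Z)$ and $L_p([0,1],Z)$ for any separable $Z\neq\{0\}$. The first four are not reflexive, so they admit no uniformly convex norm. The space $K(\ell_2)$ even fails the Radon-Nikod\'ym property. It therefore has an equivalent norm without property A, although almost every norm makes it a universal BPB domain space.
\end{example}

The idea of the proof of Theorem~\ref{th:BPB} is as follows. We run through the boundary of a growing convex body. If a boundary point $x$ is not yet an average of nearby exposed points, we add two points $x\pm\sigma v$, where $v$ is a new direction. The BPBp requires uniform exposure, so $\sigma$ has to be the same at every step. But added points are mixed and split again, through arbitrarily many generations, and their displacements accumulate. Lemma~\ref{lem:chain} bounds the total displacement, provided that we split only when it is necessary.

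\begin{proof}[Proof of Theorem~\ref{th:BPB}]
Fix $\eps\in(0,1)$ and $\|\cdot\|_0\in\mathcal N(X)$. By Theorem~\ref{th:Baire}, it is enough to approximate $\|\cdot\|_0$ by norms with $(\mathrm{BPB}_\eps)$. Decreasing $p$, we may assume that $p\leq3/2$. Let $q$ be the conjugate exponent. The upper estimates show that $(e_n)$ is weakly null and that $x\mapsto(e_n^*(x))_n$ is a bounded operator from $X$ into $\ell_q$. In particular, $(e_n^*)$ is weak$^*$ null.

\medskip\noindent\emph{Step 1: a preliminary renorming.} For $\gamma>0$ put
$$
\|x\|=\Bigl(\|x\|_0^q+\gamma^q\sum_n|e_n^*(x)|^q\Bigr)^{1/q}.
$$
This norm tends to $\|\cdot\|_0$ as $\gamma\to0$. Fix $\gamma$ and let $B$ be the unit ball of $\|\cdot\|$. We claim that
\begin{equation}\label{eq:smooth}
\limsup_{m\to\infty}\|g+te_m^*\|\leq1+|t/\gamma|^p\qquad(\|g\|\leq1,\ t\in\K).
\end{equation}
Indeed, $x\mapsto(x,(\gamma e_n^*(x))_n)$ embeds $(X,\|\cdot\|)$ isometrically into $(X,\|\cdot\|_0)\oplus_q\ell_q$. Extend $g$ to a functional $(g_0,a)$ on this sum with $\|g_0\|_0^p+\|a\|_p^p\leq1$. Then $(g_0,a+(t/\gamma)\one_m)$ extends $g+te_m^*$, and \eqref{eq:smooth} follows because $a_m\to0$.

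Let $0<\delta\leq(\eps/24)^2$. We shall construct a norm with $(\mathrm{BPB}_\eps)$ whose unit ball $K$ satisfies $B\subset K\subset(1+\delta)B$, and this will finish the proof. Let $L$ be the constant of the upper estimate of $(e_n)$ for $\|\cdot\|$. Put $\kappa=\eps^2/32$. Choose first $\sigma\in(0,1)$, and then $t\in(0,1)$, such that
\begin{equation}\label{eq:constants}
\sigma(L+1)\Bigl(\frac{4}{(p-1)\kappa}\Bigr)^{1/p}\leq\delta,\qquad \Bigl(\frac t\gamma\Bigr)^p<\frac{t\sigma}2 .
\end{equation}

\medskip\noindent\emph{Step 2: the construction.} Let $(u_n)$ be a dense sequence in the unit sphere of $\|\cdot\|$ in which each term occurs infinitely often. We construct a set $I\subset\N$ and vectors $z_n^+,z_n^-$ for $n\in I$. The vectors $\omega z_n^\pm$, with $\omega\in\T$, will be called the \emph{spikes of index $n$}. We denote by $K_n$ the convex hull of $B$ and the spikes of index at most $n$, so that $K_0=B$. These spikes form a compact subset of a finite-dimensional space. Hence $K_n$ is closed, and it is the unit ball of an equivalent norm.

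At stage $n$, let $x_n$ be the positive multiple of $u_n$ on the boundary of $K_{n-1}$. Choose $g_n\in X^*$ with $g_n(x_n)=1$ and $|g_n|\leq1$ on $K_{n-1}$; in particular, $\|g_n\|\leq1$. Fix a representation as a finite convex combination
\begin{equation}\label{eq:rep}
x_n=\lambda_nb_n+\sum_i\lambda_{n,i}\,y_{n,i},
\end{equation}
where $b_n\in B$, $\lambda_n\geq0$, $\lambda_{n,i}>0$, and each $y_{n,i}$ is a spike of index less than $n$. Let $P(n,s)$ be the total weight in \eqref{eq:rep} of the spikes of index $s$. The numbers chosen so far determine $\theta_n$, $\nu_n$ and $d_n$, as in Section~\ref{sec:tools}.

If $d_n<\kappa$, we declare that $n\notin I$ and add nothing. If $d_n\geq\kappa$, we declare that $n\in I$ and choose $v_n\in X$ and $v_n^*\in X^*$ such that:
\begin{enumerate}
\item[(i)] $g_s(v_n)=0$ for all $s\leq n$, and $v_s^*(v_n)=0$ for all $s\in I$ with $s<n$;
\item[(ii)] $v_n^*(v_n)=1$, and $v_n^*$ vanishes on $x_n$ and on all earlier spikes;
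\item[(iii)] $\|g_n\pm tv_n^*\|\leq1+t\sigma/2$;
\item[(iv)] $\|v_n-e_{m_n}\|\leq2^{-n}$ for some $m_n$ larger than all $m_s$ chosen before.
\end{enumerate}
To see that this is possible, let $R_1$ be a finite-rank projection whose kernel is the common kernel of the functionals in (i). Let $R_2$ be a projection onto the span of $x_n$ and the earlier spikes. Then $\|R_1e_m\|\to0$ and $\|R_2^*e_m^*\|\to0$. For large $m$, take $v_n=e_m-R_1e_m$, and let $v_n^*$ be $e_m^*-R_2^*e_m^*$ divided by its value at $v_n$. This value tends to $1$, so (iii) follows from \eqref{eq:smooth} and \eqref{eq:constants}. We then put
$$
z_n^\pm=x_n\pm\sigma v_n .
$$
This completes the construction. Let $K$ be the closure of $\bigcup_nK_n$.

\medskip\noindent\emph{Step 3: the total displacement is small.} To a spike $y=\omega z_n^\pm$ we attach recursively two finitely supported sequences,
\begin{align*}
c(y)&=\omega\Bigl(\lambda_n\one_n+\sum_i\lambda_{n,i}\,c(y_{n,i})\Bigr),\\
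a(y)&=\omega\Bigl(\pm\one_n+\sum_i\lambda_{n,i}\,a(y_{n,i})\Bigr).
\end{align*}
Induction on $n$, using \eqref{eq:chain} and \eqref{eq:rep}, gives
\begin{equation}\label{eq:expansion}
y=\sum_rc_r(y)b_r+\sigma\sum_{s\in I}a_s(y)v_s,\qquad |c_r(y)|\leq\nu_n(r),\quad |a_s(y)|\leq\theta_n(s).
\end{equation}
The same induction shows that, for every $m\geq0$,
\begin{equation}\label{eq:partial}
y-\sigma\sum_{s\in I,\,s>m}a_s(y)v_s\in K_m .
\end{equation}
Indeed, for $n\leq m$ the sum vanishes. For $n>m$ the left-hand side is $\omega$ times a convex combination of $b_n$ and the corresponding expressions for the $y_{n,i}$.

Since $n\in I$, the vector $\theta_n$ is supported in $I$, where $d_s\geq\kappa$. So Lemma~\ref{lem:chain} gives $\|\theta_n\|_p^p\leq4/((p-1)\kappa)$. By (iv), the sequence $(v_s)_{s\in I}$ has an upper $\ell_p$-estimate with constant $L+1$. From \eqref{eq:constants} we conclude that
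\begin{equation}\label{eq:noise}
\sigma\Bigl\|\sum_{s\in I,\,s>m}a_s(y)v_s\Bigr\|\leq\delta\qquad(m\geq0).
\end{equation}
Put $W_m=\delta B\cap\spn\{v_s:s\in I,\ s>m\}$. By \eqref{eq:partial} and \eqref{eq:noise}, the convex set $K_m+W_m$ contains $B$ and all the spikes. Therefore
\begin{equation}\label{eq:K}
K\subset\overline{K_m+W_m}\qquad(m\geq0).
\end{equation}
Taking $m=0$ gives $B\subset K\subset(1+\delta)B$. Thus $K$ is the unit ball of an equivalent norm $N$, and $N\leq\|\cdot\|$.

\medskip\noindent\emph{Step 4: the spikes are uniformly exposed.} Let $n\in I$ and put
$$
f=\frac{g_n+tv_n^*}{1+t\sigma}.
$$
By (i) and (ii), we have $f(z_n^+)=1$, and $|f|\leq1/(1+t\sigma)$ on $z_n^-$ and on the earlier spikes. By (iii), $|f|\leq(1+t\sigma/2)/(1+t\sigma)$ on $B$. Hence $|f|\leq1-t\sigma/4$ on $D=\conv(K_{n-1}\cup\T z_n^-)$. Moreover, $f$ vanishes on $W_n$, by (i) at the later stages.

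Since $K_n=\conv(\T z_n^+\cup D)$, the inclusion \eqref{eq:K} allows us to apply Lemma~\ref{lem:exposed} to $(X,N)$, with $\tau=\eps/12$. As $\delta\leq\eps/12$, it shows that $z_n^+$ is $(\eps/3,c)$-exposed, where
$$
c=t\sigma\eps/48 .
$$
The functional $(g_n-tv_n^*)/(1+t\sigma)$ does the same for $z_n^-$. So every spike is an $(\eps/3,c)$-exposed point of $K$.

\medskip\noindent\emph{Step 5: each $x_n$ is mostly an average of nearby spikes.} If $n\in I$, then $x_n=\frac12(z_n^++z_n^-)$ and $\|z_n^\pm-x_n\|\leq\sigma(L+1)\leq\delta$.

Now let $n\notin I$. For $r\leq n$ choose $\omega_r\in\T$ with $h_r:=\omega_rg_n(b_r)\in[0,1]$. For a probability vector $\nu$ on $\{1,\dots,n\}$, put $b(\nu)=\sum_r\nu(r)\omega_rb_r$. Suppose that
\begin{equation}\label{eq:form}
y=\sum_{r\leq n}c_rb_r+w,\qquad |c_r|\leq\nu(r),\quad\|w\|\leq\delta,\quad g_n(y)=1 .
\end{equation}
Write $c_r=\nu(r)\zeta_r\omega_r$ with $|\zeta_r|\leq1$. Then $\sum_r\nu(r)(1-h_r\re\zeta_r)\leq\delta$. Also
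$$
|1-\zeta_r|^2\leq2(1-\re\zeta_r)\leq4(1-h_r\re\zeta_r).
$$
By the Cauchy-Schwarz inequality, $\sum_r\nu(r)|1-\zeta_r|\leq2\sqrt\delta$. Hence
$$
\|y-b(\nu)\|\leq\delta+2\sqrt\delta\leq3\sqrt\delta .
$$

Each spike $y_{n,i}$ satisfies $g_n(y_{n,i})=1$, because it has positive weight in \eqref{eq:rep}. If its index is $s$, then \eqref{eq:expansion} and \eqref{eq:noise} show that it has the form \eqref{eq:form} with $\nu=\nu_s$. Averaging, we see that $x_n$ has the form \eqref{eq:form} with $\nu=\nu_n$. Consequently,
$$
\|y_{n,i}-x_n\|\leq\|\nu_s-\nu_n\|_1+6\sqrt\delta\leq\|\nu_s-\nu_n\|_1+\eps/4 .
$$
Consider in \eqref{eq:rep} the point $b_n$ and the spikes with $\|\nu_s-\nu_n\|_1>\eps/4$. Since $(\eps/4)^2=2\kappa\leq1$, their total weight is at most $d_n/(2\kappa)$, which is less than $1/2$. So the remaining spikes carry weight more than $1/2$, and they lie within $\eps/2$ of $x_n$.

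\medskip
Finally, the Minkowski functionals of the sets $K_n$ decrease pointwise to $N$. By the choice of $(u_n)$, every point $u_k/N(u_k)$ is the limit of a subsequence of $(x_n)$. So the closure of $\Sigma=\{x_n:n\in\N\}\subset K$ contains the unit sphere of $N$. Since $N\leq\|\cdot\|$, Steps 4 and 5 verify the hypothesis of Proposition~\ref{prop:geom}(b) for $(X,N)$. Therefore $N$ has $(\mathrm{BPB}_\eps)$.
\end{proof}

The sequences in Theorem~\ref{th:BPB} are both weakly null, so they cannot exist in a space with the Dunford-Pettis property. We do not know whether $c_0$, $\ell_1$, $C[0,1]$ or $L_1[0,1]$ can be renormed to be a universal BPB domain space.

We turn to property A, where these spaces cause no difficulty. Following \cite{Sch}, $X$ has \emph{property $\alpha$} if there are $\rho<1$ and pairs $(z_i,f_i)\in S_X\times S_{X^*}$ such that $f_i(z_i)=1$, $|f_i(z_j)|\leq\rho$ for $i\neq j$, and $B_X$ is the closed absolutely convex hull of the $z_i$. We write $\dens X$ for the density character of $X$.

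\begin{theorem}\label{th:A}
Let $X$ be an infinite-dimensional Banach space such that no family of fewer than $\dens X$ functionals separates the points of $X$. Then the norms with property $\alpha$ are dense in $\mathcal N(X)$, and almost every norm has property A. Moreover, for almost every norm, the absolutely strongly exposing operators are residual in $L(X,Y)$ for every nonzero $Y$.
\end{theorem}

The hypothesis is automatic for separable spaces. It also holds for weakly compactly generated spaces, for which $\dens X$ equals the weak$^*$ density character of $X^*$ \cite[Chapter~13]{FHHMZ}.

As in \cite{Sch,GT}, we push points of the ball in almost independent directions. To keep the new norm close to the old one, we choose these points adaptively, by means of chords of the body built so far.

\begin{proof}
Fix a norm with unit ball $B$, let $\delta\in(0,1/6)$, and put $\tau=\delta^2/6$. Let $(x_i)_{i<\dens X}$ be dense in $B$. By transfinite recursion we choose, for some of the ordinals $i<\dens X$, vectors $z_i\in(1+\delta)B$ and functionals $f_i\in B_{X^*}$ such that
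\begin{equation}\label{eq:alpha}
|f_i(z_i)|\geq1+\tau,\qquad|f_i(z_j)|\leq1\quad(i\neq j).
\end{equation}

At stage $i$, let $C_i$ be the closed absolutely convex hull of $0$ and the earlier $z_j$. Put $D_i=\overline{\conv}(B\cup C_i)$, so that $B\subset D_i\subset(1+\delta)B$. By hypothesis there is $v\in S_X$ annihilated by all the earlier $f_j$. The real numbers $s$ with $x_i+sv\in(1+\delta)D_i$ form an interval $[s_-,s_+]$, where $-3\leq s_-<0<s_+\leq3$. Replacing $v$ by $-v$ if necessary, we assume that $s_+\leq|s_-|$. The points $x_i^\pm=(x_i+s_\pm v)/(1+\delta)$ lie on the boundary of $D_i$, and
\begin{equation}\label{eq:chord}
\frac{x_i}{1+\delta}=\lambda x_i^++(1-\lambda)x_i^-\qquad\text{for some }\lambda\in[\tfrac12,1].
\end{equation}
Choose $f\in X^*$ with $f(x_i^+)=1$ and $|f|\leq1$ on $D_i$. Then $s_+\re f(v)=1+\delta-\re f(x_i)\geq\delta$, so $\re f(v)\geq\delta/3$. Choose $\mu\in[0,1]$, $y\in B$ and $w\in C_i$ with
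$$
\|x_i^+-\mu y-(1-\mu)w\|<\tau^2 .
$$
If $\mu\leq\tau$, we add nothing. If $\mu>\tau$, then $\re f(y)>1-\tau^2/\mu>1-\tau$, and we put $z_i=y+\delta v$ and $f_i=f$. In this case
$$
\re f_i(z_i)\geq1-\tau+\delta^2/3=1+\tau .
$$
For earlier $j$ we have $|f_i(z_j)|\leq1$, since $z_j\in D_i$, and $|f_j(z_i)|=|f_j(y)|\leq1$. So \eqref{eq:alpha} is preserved.

Let $K\subset(1+\delta)B$ be the closed absolutely convex hull of $0$ and all the $z_i$. In both cases above, $\dist(x_i^+,K)\leq2\delta$. Let $\varphi\in S_{X^*}$, put $m=\sup_K|\varphi|$, and suppose that $m<1$. Then $|\varphi|\leq1$ on every $D_i$, and \eqref{eq:chord} gives
$$
\frac{|\varphi(x_i)|}{1+\delta}\leq\lambda(m+2\delta)+1-\lambda\leq\frac{1+m}2+2\delta .
$$
Taking the supremum over $i$, we obtain $m\geq1-6\delta$. By the Hahn-Banach theorem, $(1-6\delta)B\subset K$. So $K$ is the unit ball of a norm close to the given one. By \eqref{eq:alpha}, the pairs $(z_i,f_i/f_i(z_i))$ show that this norm has property $\alpha$, with $\rho=1/(1+\tau)$.

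Finally, consider any norm with property $\alpha$, with constant $\rho\in(0,1)$, and let $\eps\in(0,1)$. Apply Lemma~\ref{lem:exposed} with $W=\{0\}$ and with $D$ the absolutely convex hull of the $z_j$, $j\neq i$. It shows that every point of $\T z_i$ is $(\eps,(1-\rho)\eps/3)$-exposed. By Proposition~\ref{prop:geom}(a), the norm has $(\mathrm A_\eps)$. Now Theorem~\ref{th:Baire}(a) completes the proof.
\end{proof}

\section{Results on range spaces}\label{sec:range}

Following \cite{Lin,Sch}, $Y$ has \emph{property $\beta$} if there are $\rho<1$ and pairs $(y_i,g_i)\in S_Y\times S_{Y^*}$ such that $g_i(y_i)=1$, $|g_i(y_j)|\leq\rho$ for $i\neq j$, and $\|y\|=\sup_i|g_i(y)|$ for all $y\in Y$. Every such space is a universal BPB range space \cite[Theorem~2.2]{AAGM}. An adaptive choice of the functionals gives an almost isometric form of Partington's theorem \cite{Par}, with no restriction on the density character.

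\begin{theorem}\label{th:beta}
For every infinite-dimensional Banach space $Y$, the norms with property $\beta$ are dense in $\mathcal N(Y)$. In particular, the norms making $Y$ a universal BPB range space are dense.
\end{theorem}

\begin{proof}
Fix a norm, a number $\delta\in(0,1/4)$ and a dense family $(u_i)_{i<\dens Y}$ in $S_Y$. By transfinite recursion we choose pairs $(y_i,g_i)$, with $\|g_i\|\leq1+\delta$, for some of the ordinals $i<\dens Y$.

At stage $i$ we add nothing if $|g_j(u_i)|\geq1-3\delta$ for some earlier $j$. Otherwise we use that the earlier $y_j$ do not span a dense subspace. Choose $h\in S_{Y^*}$ vanishing on them, and rotate it so that $h(u_i)\geq0$. Take $v\in B_Y$ with $h(v)=1/2$ and put $y_i=u_i+\delta v$. Choose $f\in S_{Y^*}$ with $f(y_i)=\|y_i\|$ and put $g_i=f+\delta h$. Then
\begin{align*}
g_i(y_i)&\geq\|y_i\|+\delta^2/2\geq(1+\delta^2/4)\|y_i\|,\\
|g_i(u_i)|&\geq\|y_i\|-\delta(1+\delta)\geq1-3\delta .
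\end{align*}
For every earlier $j$ we have $|g_i(y_j)|=|f(y_j)|\leq\|y_j\|$ and
$$
|g_j(y_i)|\leq1-3\delta+\delta(1+\delta)\leq1-\delta\leq\|y_i\| .
$$

Define $N(y)=\sup_i|g_i(y)|$. Since $N(u_i)\geq1-3\delta$ for all $i<\dens Y$, we have
$$
(1-3\delta)\|y\|\leq N(y)\leq(1+\delta)\|y\|\qquad(y\in Y).
$$
The estimates above give $N(y_i)=g_i(y_i)$ and $|g_j(y_i)|\leq(1+\delta^2/4)^{-1}N(y_i)$ for $j\neq i$. So the pairs $(y_i/N(y_i),g_i)$ show that $N$ has property $\beta$.
\end{proof}

Here ``dense'' cannot be improved to ``residual'', and the two properties of Lindenstrauss behave in opposite ways.

\begin{corollary}
On an infinite-dimensional separable real Banach space, the norms with property A form a residual set, while the norms with property B form a dense meagre set.
\end{corollary}

\begin{proof}
In view of Theorems~\ref{th:A} and~\ref{th:beta}, only meagreness needs an argument. A separable space has a strictly convex norm, so almost every norm on it is strictly convex \cite{FZZ}. By a theorem of M.~D.~Acosta \cite{Aco}, no infinite-dimensional strictly convex space has property B.
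\end{proof}

\end{document}
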